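\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\cO}{\mathcal{O}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\title{A short construction of a blowup solution of a complex
semilinear heat equation with an arbitrary power}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the equation $\partial_tu=\Delta u+u^p$ in $\R^n$, where $u$ is
complex valued and $p>1$ is any real number. Duong constructed a solution with
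positive real part which blows up at a single point, and found the intermediate
and final profiles of the solution and of its imaginary part. We give a short,
self-contained proof of his theorem, with a better error bound for the
imaginary part. The function $u^{1-p}$ solves a heat equation with a small
source and no potential. We solve that equation by Schauder's theorem, using one
weighted estimate which holds in the whole space up to the blowup time. The
profiles and the positivity of the real part are read off from this estimate.
\end{abstract}

\section{Introduction}

\subsection{Earlier work}

This paper concerns the Cauchy problem
\begin{equation}\label{eq}
\partial_tu=\Delta u+u^p,\qquad
u(0)=u_0\in L^\infty(\R^n,\C),\qquad \inf\Re u_0>0,
\end{equation}
where $n\ge1$, $p>1$, and $u^p$ is the principal power. We write $u=u_1+iu_2$.
A \emph{solution on $[0,T)$} is a classical solution which is bounded on
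$\R^n\times[0,T']$ for every $T'<T$. It \emph{blows up} at time $T$ if
$\|u(t)\|_{L^\infty}\to\infty$ as $t\to T$. A point $x_0$ is a \emph{blowup
point} if $u$ is unbounded in every neighborhood of $(x_0,T)$. The profiles
which occur below are
\begin{equation}\label{profiles}
f_0(z)=\big[(p-1)(1+b|z|^2)\big]^{-\frac1{p-1}},\qquad
g_0(z)=|z|^2f_0(z)^p,\qquad\text{where } b=\frac{p-1}{4p}.
\end{equation}

\medskip\noindent\textbf{(i) The real case.}
The profile $f_0$ appears in the asymptotic analysis of Filippas and Kohn
\cite{FK} and of Herrero and Vel\'azquez \cite{HV}. Solutions with this profile
were constructed by Bricmont and Kupiainen \cite{BK} and by Merle and Zaag
\cite{MZ1}. These constructions linearize around the profile in similarity
variables, estimate an evolution with a time-dependent potential, and select the
data by a topological argument. For $p=2$, Hou, Nguyen and Wang \cite{HNW} gave
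another proof, by dynamic rescaling and high order weighted energy estimates.
Their method was extended to the complex Ginzburg--Landau equation in
\cite{CHNW}.

\medskip\noindent\textbf{(ii) The complex case.}
For $p=2$, Nouaili and Zaag \cite{NZ} found a solution whose real and imaginary
parts both blow up, and Harada \cite{Ha} classified such behaviors in one
dimension. Duong obtained the profile $g_0$ of the imaginary part, first for
integer $p$ in \cite{D1} and then for all $p>1$ in \cite{D2}. To keep $u$ away
from the cut of $u^p$, the proof in \cite{D2} combines the scheme of \cite{MZ1}
with the three-region shrinking set of \cite{MZ2}. It treats $u_1$ and $u_2$ as
a system, and obtains the final profiles by a further localization argument. We
know of no other proof of the result of \cite{D2}.

\subsection{Statement of the result}

\begin{theorem}[A blowup solution and its profiles]\label{main}
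Let $n\ge1$ and $p>1$. There are $T_1,C>0$ such that, for every $T\in(0,T_1]$,
one can find data $u_0$ for which \eqref{eq} has a unique solution $u$ on
$[0,T)$, with the following properties.
\begin{itemize}
\item[(i)] The solution blows up at time $T$, the origin is its only blowup
point, and $\Re u>0$ on $\R^n\times[0,T)$. For $t\in[0,T)$, with $\tau=T-t$,
\begin{align}
\Big\|\tau^{\frac1{p-1}}u(\cdot,t)
-f_0\Big(\frac{\cdot}{\sqrt{\tau|\ln\tau|}}\Big)\Big\|_{L^\infty(\R^n)}
&\le\frac{C}{1+\sqrt{|\ln\tau|}},\label{prof1}\\
\Big\|\tau^{\frac1{p-1}}|\ln\tau|\,u_2(\cdot,t)
-g_0\Big(\frac{\cdot}{\sqrt{\tau|\ln\tau|}}\Big)\Big\|_{L^\infty(\R^n)}
&\le\frac{C}{1+\sqrt{|\ln\tau|}}.\label{prof2}
\end{align}
\item[(ii)] As $t\to T$, $u(t)$ converges uniformly on compact subsets of
$\R^n\setminus\{0\}$ to a function $u^*=u_1^*+iu_2^*\in C^2(\R^n\setminus\{0\})$.
As $x\to0$,
\begin{equation}\label{final}
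u^*(x)\sim\Big[\frac{(p-1)^2|x|^2}{8p\,|\ln|x||}\Big]^{-\frac1{p-1}},\qquad
u_2^*(x)\sim\frac{2p}{(p-1)^2}
\Big[\frac{(p-1)^2|x|^2}{8p\,|\ln|x||}\Big]^{-\frac1{p-1}}\frac1{|\ln|x||}.
\end{equation}
\end{itemize}
\end{theorem}

\begin{remark}
Theorem 1.1 of \cite{D2} is this statement with $|\ln\tau|^{p_1/2}$ in place of
$\sqrt{|\ln\tau|}$ on the right of \eqref{prof2}, where
$0<p_1<\min(\frac{p-1}4,\frac12)$. Theorem \ref{main} implies it for all these
$p_1$ at once.
\end{remark}

\begin{remark}\label{origin}
We also recover the sign change of the imaginary part observed in \cite{D2}.
Although $u_2^*>0$ near the origin, we have
\[
u_2(0,t)\sim-\frac{2n\,f_0(0)}{p-1}\,
\frac{(T-t)^{-\frac1{p-1}}}{|\ln(T-t)|^2}\qquad\text{as }t\to T.
\]
\end{remark}

\begin{remark}
Our initial datum is radial and is produced by a fixed point theorem. Unlike
that of \cite{D2}, it is not taken from an explicit finite dimensional family.
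\end{remark}

\subsection{The strategy of the proof}

The proof rests on three observations.
\begin{itemize}
\item[-] The function $V=u^{1-p}/(p-1)$ equals $T-t$ plus a solution of the
heat equation with a small bounded source. No potential appears, so the
Gaussian kernel is the only one we need.
\item[-] If the weights depend on the parabolic distance to $(0,T)$, a single
estimate controls $V$ on all of $\R^n\times[0,T]$. It covers the three regions
of \cite{D2}, and at $t=T$ it gives the final profiles.
\item[-] The imaginary part is smaller than the real part by a logarithmic
factor $\nu$. The norm $|\Re\zeta|+\nu|\Im\zeta|$ is submultiplicative on $\C$,
so one computation estimates both parts.
\end{itemize}
The only outside results we use are the theorems of Arzel\`a--Ascoli and
Schauder--Tychonoff, and regularity for the linear heat equation.

Several ingredients have precedents. Reciprocal unknowns were used in formal and
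numerical studies of blowup \cite{KL,FKW}. For positive radially decreasing
solutions, Chabi and Souplet \cite{CS} and Chabi \cite{Ch} describe the global
profile through the same quantity $V$. The differential equation for the
quadratic mode goes back to \cite{FK,HV}, and this mode is treated as a
modulation parameter in \cite{DGSW,HNW}. Its imaginary part is fine-tuned in
\cite{NZ,D1,D2}. Lemma \ref{linear} uses the subtraction of Taylor polynomials
familiar from Schauder theory; see \cite{ASW} for a related tracking of a
quadratic part across scales. Fixed points in weighted sup norms are a standard
way to build parabolic singularities in gluing methods, for instance in
\cite{DPW}.

The paper has three more sections.
\begin{itemize}
\item[-] Section \ref{s2} introduces $V$ and explains the profiles formally.
\item[-] Section \ref{s3} sets up the fixed point problem and proves Theorem
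\ref{main}, assuming the a priori estimates of Proposition \ref{key}.
\item[-] Section \ref{s4} proves Proposition \ref{key}.
\end{itemize}
The appendix records the linear regularity that we use, and proves uniqueness.

\section{Derivation of the profile (formal approach)}\label{s2}

\subsection{Modeling the problem}

We use $\tau=T-t$ as time variable and look for $u$ in the form
\begin{equation}\label{uV}
u=\big[(p-1)V\big]^{-\frac1{p-1}},\qquad V=\tau+bH.
\end{equation}
Suppose that $\Re V>0$ and $|\arg V|\le(p-1)\pi/4$. Then $|\arg u|\le\pi/4$ and
$u^p=u/((p-1)V)$, so that
\[
\partial_tu-\Delta u-u^p=-\frac{u}{(p-1)V}
\Big(\partial_tV-\Delta V+\frac p{p-1}\,\frac{\nabla V\cdot\nabla V}V+1\Big).
\]
The dot product is bilinear, without conjugation. Since $bp/(p-1)=1/4$, the
equation for $u$ is equivalent to
\begin{equation}\label{eqH}
-\partial_\tau H=\Delta H-\frac{\nabla H\cdot\nabla H}{4V}.
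\end{equation}
This equivalence is exact. The next subsection is only a motivation and is not
used in the proof.

\subsection{Inner and outer expansions}

For $|x|^2\lesssim\tau$ we try $H\approx a(\tau)(|x|^2-2n\tau)$ with $a$ small.
The last term of \eqref{eqH} is then about $-a^2|x|^2/\tau$. The coefficients
of $|x|^2$ give $\tau a'=a^2$, that is, $1/a=|\ln\tau|+c$ with $c\in\C$.

Once $\tau\ll|x|^2$, the time that remains is too short to change $H$ much, and
the coefficient stays frozen at $a(|x|^2)$. Taking $c=i/b$, we expect in both
regions
\[
V\approx\tau+\frac{b|x|^2}{\ell+i/b}
\approx\tau+\frac{b|x|^2}\ell-i\,\frac{|x|^2}{\ell^2},
\qquad \ell\approx|\ln(\tau+|x|^2)|.
\]
Inserted in \eqref{uV}, this formula gives all the profiles of Theorem
\ref{main}. Thus the imaginary part comes from an imaginary constant of
integration in the equation for $1/a$.

\section{Existence of the blowup solution of Theorem \ref{main}}\label{s3}

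\subsection{Formulation of the problem}

We solve \eqref{eqH} on $Q=\R^n\times(0,1]$, and we put
$\overline Q=\R^n\times[0,1]$ and $Q^*=\overline Q\setminus\{(0,0)\}$. The
construction has two large parameters: $M$, chosen first, and $L\ge M^4$, chosen
large in terms of $M$. \emph{Constants denoted by $C$, or implied by $O(\cdot)$,
depend only on $n$ and $p$.}

\medskip\noindent\textbf{Scales.}
For $0<r\le1$ let $\Lambda(r)=L+\ln(1/r)$. Then
\begin{equation}\label{slow}
1\le\frac{\Lambda(r)}{\Lambda(r')}\le1+\ln\frac{r'}r\le\frac{r'}r
\qquad(0<r\le r'\le1).
\end{equation}
To a point $(x,\tau)\in Q^*$ we attach
\[
\theta=\min(1,\,2\tau+|x|^2),\qquad \ell=\Lambda(\theta),\qquad
\text{and, if $\tau>0$,}\quad s=\Lambda(\tau).
\]
Note that $\tau\le\theta$ and $L\le\ell\le s$.

\medskip\noindent\textbf{Norms.}
For $\nu\ge1$ and $\zeta$ in $\C$ or $\C^n$, let
$|\zeta|_\nu=|\Re\zeta|+\nu|\Im\zeta|$. We write $O_\nu(X)$ for a quantity whose
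norm $|\cdot|_\nu$ is at most $CX$. Expanding the product, and using
$1/\zeta=\bar\zeta/|\zeta|^2$ for scalars, we get
\begin{equation}\label{norm}
|\zeta\cdot\zeta'|_\nu\le|\zeta|_\nu|\zeta'|_\nu,\qquad
\Big|\frac1\zeta\Big|_\nu=\frac{|\zeta|_\nu}{|\zeta|^2},\qquad
|\zeta|_\nu\le|\zeta|_{\nu'}\le\frac{\nu'}\nu|\zeta|_\nu\quad(\nu\le\nu').
\end{equation}

\medskip\noindent\textbf{A bounded substitute for $|x|^2-2n\tau$.}
Let
\[
\Phi(x,\tau)=8-8\Big(1-\frac\tau2\Big)^{-n/2}e^{-\frac{|x|^2}{8-4\tau}},
\qquad \phi(x)=\Phi(x,0)=8\big(1-e^{-|x|^2/8}\big).
\]
This function solves $-\partial_\tau\Phi=\Delta\Phi$. It is bounded on
$\overline Q$ with all its derivatives, and $\Phi(0,0)=0$,
$\Delta\Phi(0,0)=2n$. From the formula,
\begin{equation}\label{Phi}
\Phi=\phi+O(\tau),\qquad |\Phi|\le C\theta,\qquad
|\nabla\Phi|\le C\theta^{1/2},\qquad
|\nabla\Phi-2x|\le C|x|(\tau+|x|^2).
\end{equation}
The expected size of $V$ is $W=\tau+b\phi/\ell$. Since $\tau+\phi$ is comparable
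to $\theta$,
\begin{equation}\label{W}
C^{-1}(\tau+\theta/\ell)\le W\le C(\tau+\theta/\ell).
\end{equation}

\subsection{The convex set}

Our unknown is the source term of \eqref{eqH} divided by $a^2$. We call it $q$;
by Section \ref{s2} it should be close to $-|x|^2/\tau$ when
$|x|^2\lesssim\tau$. With $\rho(y)=(4\pi)^{-n/2}e^{-|y|^2/4}$, the quadratic mode
of $q$ is
\begin{equation}\label{mu}
\mu_q(\tau)=\frac1{2n}\int_{\R^n}q(\sqrt\tau\,y,\tau)\,\Delta\rho(y)\,dy
=\frac\tau{2n}\big(\Delta e^{\tau\Delta}q(\cdot,\tau)\big)(0).
\end{equation}

\begin{definition}
Let $\K$ be the set of continuous functions $q:Q\to\C$, radial in $x$, such that
\begin{align}
|q|_\ell&\le Ms^2\,\frac{\theta}{\ell^2W}&&\text{on }Q,\label{K1}\\
|\mu_q(\tau)+1|_s&\le M^2(s^{-1/2}+\tau)&&\text{for }0<\tau\le1.\label{K2}
\end{align}
\end{definition}

By \eqref{W}, the right side of \eqref{K1} lies between $M/C$ and $CMs^2$. Hence
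$\K$ is a closed convex subset of the Fr\'echet space $C(Q)$, with the topology
of locally uniform convergence. For large $M$ it is not empty: it contains
$q=5^{1+n/2}e^{-|x|^2/\tau}$, for which $\mu_q\equiv-1$.

Given $q\in\K$, we define in turn
\begin{align}
A(\tau)&=s+\frac ib-\int_\tau^1\Re\big(\mu_q(\sigma)+1\big)\frac{d\sigma}\sigma
+i\int_0^\tau\Im\mu_q(\sigma)\,\frac{d\sigma}\sigma,\qquad a=\frac1A,\label{A}\\
I(\cdot,\tau)&=\int_\tau^1e^{(\sigma-\tau)\Delta}F(\cdot,\sigma)\,d\sigma,
\qquad\text{where } F(x,\sigma)=a(\sigma)^2q(x,\sigma),\label{I}\\
H&=a(1)\Phi+I-I(0,0),\qquad V=\tau+bH,\qquad
\Gamma q=-\frac{A^2\,\nabla H\cdot\nabla H}{4V}.\label{Gamma}
\end{align}
Formula \eqref{A} solves $\tau A'=\mu_q$, with $\Re A(1)=L$ and $\Im A\to1/b$ as
$\tau\to0$. Subtracting $I(0,0)$ makes $V$ vanish at $(0,0)$, which fixes the
blowup time.

\begin{proposition}[A priori estimates]\label{key}
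One can choose $M$ and $L$, depending only on $n$ and $p$, so that for every
$q\in\K$ the functions \eqref{A}--\eqref{Gamma} are well defined and the
following holds.
\begin{itemize}
\item[(i)] We have $|A|\le Cs$, $|a|\le C/s$ and $|F|\le CM$. On $Q^*$,
\begin{gather}
V=\tau+\Big(\frac b\ell-\frac i{\ell^2}\Big)\Phi+O_\ell\big(M^2\theta\ell^{-3/2}\big)
=W-\frac{i\phi}{\ell^2}+O_\ell\big(M^2\ell^{-1/2}W\big),\label{V1}\\
\Re V\ge W/2,\qquad |V|_\ell\le CW,\qquad|\arg V|\le(p-1)\pi/4.\label{V2}
\end{gather}
\item[(ii)] $\Gamma q\in\K$.
\end{itemize}
\end{proposition}

The proof is in Section \ref{s4}. In the rest of this section $M$ and $L$ are
fixed in this way and absorbed into the constants.

\subsection{Existence of a fixed point}

\begin{proposition}\label{exist}
There is a function $H$, continuous on $\overline Q$, with $\partial_\tau H$ and
$\nabla^2H$ continuous on $Q^*\cap\{\tau<1\}$, which solves \eqref{eqH} there
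and for which $V=\tau+bH$ satisfies \eqref{V1} and \eqref{V2}.
\end{proposition}

\begin{proof}
By the Schauder--Tychonoff theorem, a continuous self-map of a nonempty closed
convex subset of a Fr\'echet space has a fixed point if its range is relatively
compact. We apply this to $\Gamma:\K\to\K$.

\emph{Compactness.} Since $|F|\le C$, Lemma \ref{reg}(i) shows that $H$ and
$\nabla H$ are bounded and H\"older continuous on $\overline Q$, uniformly in
$q\in\K$. Also $|A|\le Cs$, $|\tau A'|=|\mu_q|\le C$ and $|V|\ge\tau/2$. So
$\Gamma\K$ is bounded and equicontinuous on compact subsets of $Q$. By
Arzel\`a--Ascoli it is relatively compact.

\emph{Continuity.} Let $q_j\to q$ in $\K$. Dominated convergence gives in turn
the pointwise convergence of $\mu_{q_j}$ (by \eqref{K1}), of $A_j$ (by
\eqref{K2}), and of $H_j$ and $\nabla H_j$ (since $|F_j|\le C$). Hence
$\Gamma q_j\to\Gamma q$ pointwise, and by compactness also in $C(Q)$.

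Let $q$ be a fixed point. Then $F=a^2\Gamma q=-\nabla H\cdot\nabla H/(4V)$. This
function is locally H\"older continuous on $Q^*$, because $V\ne0$ there. Lemma
\ref{reg}(ii) gives the stated regularity and $-\partial_\tau H=\Delta H+F$,
which is \eqref{eqH}.
\end{proof}

\subsection{The proof of Theorem \ref{main}}

Take $H$ from Proposition \ref{exist}, let $T\le T_1$ with $T_1<1/e$ small, and
define $u$ by \eqref{uV} with $\tau=T-t$.

\medskip\noindent\emph{Step 1: The solution and its blowup set.}
By \eqref{V2} and Section \ref{s2}, $u$ solves $\partial_tu=\Delta u+u^p$ and
$|\arg u|\le\pi/4$. Moreover $|u|$ is comparable to
\[
U=\big[(p-1)W\big]^{-\frac1{p-1}}.
\]
Since $\tau\le W\le C$, we have $\Re u\ge1/C$ and $|u|\le C\tau^{-1/(p-1)}$. So
$u$ solves \eqref{eq} with $u_0=u(\cdot,0)$, and it is the only solution by
Lemma \ref{unique}. At $x=0$ we have $W=\tau$, whereas $W$ is bounded below on
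$\{|x|\ge\epsilon\}$ for each $\epsilon>0$. Hence $u$ blows up at time $T$, at
the origin and nowhere else.

\medskip\noindent\emph{Step 2: A global expansion.}
Since $\phi/(\ell^2W)\le1/(b\ell)$, \eqref{V1} and \eqref{V2} give
\[
|V|=W\big(1+O(\ell^{-1/2})\big),\qquad
\arg V=-\frac{\phi}{\ell^2W}+O(\ell^{-3/2}).
\]
Now $\arg u=-\arg V/(p-1)$ and $U^{p-1}=1/((p-1)W)$. Therefore, on $Q^*$,
\begin{equation}\label{global}
u=U\big(1+O(\ell^{-1/2})\big),\qquad
u_2=\frac\phi{\ell^2}\,U^p+O\big(\ell^{-3/2}U\big).
\end{equation}

\medskip\noindent\emph{Step 3: The intermediate profiles.}
Put $S=|\ln\tau|$, which is large, and $z=x/\sqrt{\tau S}$. Note that
$g_0\le Cf_0\le C$.

Suppose first that $|x|^2\le\tau e^{\sqrt S}$. Then
$1\le\theta/\tau\le2+e^{\sqrt S}$, so
$\ell=L+S-\ln(\theta/\tau)=S(1+O(S^{-1/2}))$. Also
$\phi=|x|^2(1+O(S^{-1/2}))$. Up to factors $1+O(S^{-1/2})$, it follows that
$\phi/(\ell\tau)$ equals $|z|^2$, that $\tau^{1/(p-1)}U$ equals $f_0(z)$, and
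that
\[
\tau^{\frac1{p-1}}S\,\frac\phi{\ell^2}\,U^p
=\frac S\ell\cdot\frac\phi{\ell\tau}\cdot\big(\tau^{\frac1{p-1}}U\big)^p
\]
equals $g_0(z)$. So \eqref{global} gives the bounds \eqref{prof1} and
\eqref{prof2} at $x$.

Suppose next that $|x|^2\ge\tau e^{\sqrt S}$. Then $\theta/\tau\ge e^{\sqrt S}$
and $\ell\le CS$, so both $W/\tau$ and $|z|^2$ are at least $e^{\sqrt S}/(CS)$.
Hence $\tau^{1/(p-1)}|u|$, $f_0(z)$ and $g_0(z)$ are all at most
$C(Se^{-\sqrt S})^{1/(p-1)}\le CS^{-2}$, and the two bounds hold again. This
proves (i).

\medskip\noindent\emph{Step 4: The final profiles.}
Let $u^*=[(p-1)V(\cdot,0)]^{-1/(p-1)}$. By Proposition \ref{exist} and
\eqref{V2}, $u^*\in C^2(\R^n\setminus\{0\})$ and $u(t)\to u^*$ locally uniformly
on $\R^n\setminus\{0\}$. At $\tau=0$ we have $W=b\phi/\ell$, so \eqref{global}
reads
\[
u^*=U\big(1+O(\ell^{-1/2})\big),\qquad
u_2^*=\frac{U}{(p-1)b\,\ell}\big(1+O(\ell^{-1/2})\big).
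\]
As $x\to0$ we have $\phi\sim|x|^2$ and $\ell\sim2|\ln|x||$. With
$(p-1)b=(p-1)^2/(4p)$, this is \eqref{final}. \qed

\medskip
For Remark \ref{origin}, use $\Phi(0,\tau)=-2n\tau+O(\tau^2)$ in the first
equality of \eqref{V1}. It gives $\Re V(0,\tau)\sim\tau$ and
$\Im V(0,\tau)\sim2n\tau/|\ln\tau|^2$, and the claim follows from \eqref{uV}.

\section{The proof of Proposition \ref{key}}\label{s4}

In this section the constants are again independent of $M$ and $L$.

\subsection{An a priori estimate for the heat equation}

For $k\in\{1,2\}$ and $r,\sigma\in(0,1]$, let
\[
\omega_k(r,\sigma)=\frac{\Lambda(r)^{-k}}{1+\sigma\Lambda(r)/r}.
\]
This weight increases with $r$. By \eqref{slow},
\begin{equation}\label{double}
\omega_k(r',\sigma)\le\max(1,r'/r)^4\,\omega_k(r,\sigma),\qquad
\omega_k(\sigma,\sigma)\le\Lambda(\sigma)^{-k-1}.
\end{equation}

\begin{lemma}\label{linear}
Let $F:Q\to\R$ be continuous and radial in $x$, with
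$|F(x,\tau)|\le\omega_k(\theta,\tau)$. Let $I$ be its Duhamel integral as in
\eqref{I}, and put
\[
m(\sigma)=\frac1{2n}\big(\Delta e^{\sigma\Delta}F(\cdot,\sigma)\big)(0),\qquad
\beta(r)=\int_r^1m(\sigma)\,d\sigma .
\]
Then, on $Q^*$,
\[
\big|I-I(0,0)-\beta(\theta)\Phi\big|
+\theta^{1/2}\big|\nabla I-\beta(\theta)\nabla\Phi\big|
\le C\theta\,\ell^{-k-1/2}.
\]
\end{lemma}

\begin{proof}
For $0\le\tau<\sigma\le1$ let
$E_\sigma(\cdot,\tau)=e^{(\sigma-\tau)\Delta}F(\cdot,\sigma)$, so that
\[
\nabla^jE_\sigma(x,\tau)=(\sigma-\tau)^{-j/2}
\int_{\R^n}F\big(x-\sqrt{\sigma-\tau}\,\xi,\sigma\big)\,\nabla^j\rho(\xi)\,d\xi.
\]
Put $r=\max(\sigma,\theta(x,\tau))$, with $\theta(0,0)=0$. Then
$\theta(x-\sqrt{\sigma-\tau}\,\xi,\sigma)\le4(1+|\xi|^2)r$. This is trivial if
$r=1$, and follows from $|x|^2\le r$ otherwise. By \eqref{double},
\begin{equation}\label{heat}
|\nabla^jE_\sigma(x,\tau)|\le C(\sigma-\tau)^{-j/2}\,
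\omega_k\big(\max(\sigma,\theta),\sigma\big),\qquad0\le j\le4.
\end{equation}
In particular $|E_\sigma(0,0)|+\sigma|m(\sigma)|\le C\Lambda(\sigma)^{-k-1}$.

Fix $(x,\tau)\in Q^*$ and let $G_\sigma=E_\sigma-E_\sigma(0,0)-m(\sigma)\Phi$.
At this point,
\begin{align*}
I-I(0,0)-\beta(\theta)\Phi
&=\int_\tau^\theta E_\sigma\,d\sigma-\int_0^\theta E_\sigma(0,0)\,d\sigma
+\int_\theta^1G_\sigma\,d\sigma,\\
\nabla I-\beta(\theta)\nabla\Phi
&=\int_\tau^\theta\nabla E_\sigma\,d\sigma+\int_\theta^1\nabla G_\sigma\,d\sigma.
\end{align*}

\emph{The range $\sigma<\theta$.} Here $\Lambda(\sigma)\ge\ell$, so
$\int_0^\theta|E_\sigma(0,0)|\,d\sigma\le C\theta\ell^{-k-1}$. Next,
$\omega_k(\theta,\sigma)=\theta\ell^{-k-1}/(\sigma+\theta/\ell)$ and
$1\le\theta^{1/2}(\sigma-\tau)^{-1/2}$. Hence \eqref{heat} gives
\[
\int_\tau^\theta\big(|E_\sigma|+\theta^{1/2}|\nabla E_\sigma|\big)\,d\sigma
\le C\theta^{3/2}\ell^{-k-1}\int_0^\infty\frac{dv}{\sqrt v\,(v+\theta/\ell)}
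=C\pi\,\theta\,\ell^{-k-1/2}.
\]

\emph{The range $\theta<\sigma<1$.} Now $\theta=2\tau+|x|^2$. On the set
$P=\{(x',\tau'):\tau'\ge0,\ 2\tau'+|x'|^2\le\theta\}$ we have
$\sigma-\tau'\ge\sigma/2$. So \eqref{heat} and the bound on $m$ give
\[
|\nabla^4G_\sigma|\le CB\quad\text{on }P,\qquad
\text{where } B=\sigma^{-2}\Lambda(\sigma)^{-k-1}.
\]
The function $G_\sigma$ is radial, solves
$-\partial_\tau G_\sigma=\Delta G_\sigma$, and satisfies
$G_\sigma(0,0)=\Delta G_\sigma(0,0)=0$. Thus $\nabla^2G_\sigma(0,0)=0$, the
derivatives $\nabla G_\sigma$ and $\nabla^3G_\sigma$ vanish at $x'=0$, and
$|\partial_\tau\nabla^2G_\sigma|\le CB$ on $P$. Taylor's formula gives
$|\nabla^2G_\sigma|\le CB\theta$ on $P$, hence also
$|\partial_\tau G_\sigma|\le CB\theta$. Integrating from $(0,0)$ to $(0,\tau)$
and then to $(x,\tau)$, we get
$|G_\sigma|+\theta^{1/2}|\nabla G_\sigma|\le CB\theta^2$. Finally, by
\eqref{slow} with $\sigma=\theta v$,
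\[
\int_\theta^1B\theta^2\,d\sigma
\le\theta\,\ell^{-k-1}\int_1^\infty\frac{(1+\ln v)^3}{v^2}\,dv
\le C\theta\,\ell^{-k-1}.\qedhere
\]
\end{proof}

\subsection{The conclusion of Proposition \ref{key}}

Let $q\in\K$.

\medskip\noindent\emph{Step 1: The coefficient $a$.}
We insert \eqref{K2} in \eqref{A} and use $\Lambda'(\sigma)=-1/\sigma$:
\begin{align*}
|\Re A-s|&\le M^2\int_\tau^1\big(\Lambda(\sigma)^{-1/2}+\sigma\big)
\frac{d\sigma}\sigma\le3M^2s^{1/2},\\
|\Im A-1/b|&\le M^2\int_0^\tau\frac{\Lambda(\sigma)^{-1/2}+\sigma}{\Lambda(\sigma)}\,
\frac{d\sigma}\sigma\le3M^2s^{-1/2}.
\end{align*}
Thus $A=s+i/b+O_s(M^2s^{1/2})$, and $\Re A\ge s/2$ for large $L$. Also
$A\cdot(s-i/b)/s^2=1+O_s(M^2s^{-1/2})$. By \eqref{norm},
\begin{equation}\label{a}
|A|_s\le Cs,\qquad|a|_s\le\frac Cs,\qquad
a=\frac1s-\frac i{bs^2}+O_s\big(M^2s^{-3/2}\big).
\end{equation}

\medskip\noindent\emph{Step 2: Proof of (i).}
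Since $\ell\le s$, the bounds \eqref{K1}, \eqref{a} and \eqref{W} give
\[
|F|_\ell\le|a|_s^2\,|q|_\ell\le CM\frac\theta{\ell^2W}\le CM\omega_1(\theta,\tau).
\]
In particular $|F|\le CM$. We apply Lemma \ref{linear} to $\Re F/(CM)$ with
$k=1$ and to $\Im F/(CM)$ with $k=2$. By \eqref{mu} and $\sigma A'=\mu_q$, the
function $m$ associated with $F$ is $a^2\mu_q/\sigma=-a'$. So
$\beta(\theta)=a(\theta)-a(1)$, and
\begin{equation}\label{H}
H=a(\theta)\Phi+O_\ell\big(M\theta\ell^{-3/2}\big),\qquad
\nabla H=a(\theta)\nabla\Phi+O_\ell\big(M\theta^{1/2}\ell^{-3/2}\big).
\end{equation}
At time $\theta$, \eqref{a} holds with $\ell$ in place of $s$. This gives the
first equality in \eqref{V1}, and the second follows from \eqref{Phi} and
\eqref{W}. For large $L$ we deduce $\Re V\ge W/2$ and $|V|_\ell\le CW$. Then
$|\arg V|\le C/L$, which gives \eqref{V2} for large $L$.

\medskip\noindent\emph{Step 3: $\Gamma q$ satisfies \eqref{K1}.}
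By \eqref{H}, \eqref{Phi}, \eqref{V2} and \eqref{norm}, and since $M^2\le L$,
\begin{equation}\label{rough}
|H|_\ell\le\frac{C\theta}\ell,\qquad
|\nabla H|_\ell\le\frac{C\theta^{1/2}}\ell,\qquad
\Big|\frac1V\Big|_\ell\le\frac CW.
\end{equation}
Hence $|\Gamma q|_\ell\le Cs^2\theta/(\ell^2W)$, which is \eqref{K1} if $M\ge C$.
The function $\Gamma q$ is radial, and it is continuous by Lemma \ref{reg}(i).

\medskip\noindent\emph{Step 4: $\Gamma q$ satisfies \eqref{K2}.}
The integral \eqref{mu} has a Gaussian weight, so polynomial losses in
$y=x/\sqrt\tau$ do no harm. We write $\cO(X)$ for a quantity whose norm
$|\cdot|_s$ is at most $CX(1+|y|)^C$. By \eqref{slow},
\[
s/\ell\le\theta/\tau\le2+|y|^2.
\]
So $\theta=\cO(\tau)$, $1/\ell=\cO(1/s)$, and by \eqref{norm} every $O_\ell(X)$
is an $\cO(X)$.

For $\tau\le\sigma\le\theta$ we have $\ell\le\Lambda(\sigma)$, so \eqref{K2}
gives $|\sigma A'(\sigma)|_\ell\le3M^2$. Therefore
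$|A(\tau)-A(\theta)|_\ell\le3M^2\ln(\theta/\tau)$. Since $s\ge M^4$,
\[
A(\tau)a(\theta)=1+\big(A(\tau)-A(\theta)\big)a(\theta)
=1+\cO(M^2/s)=1+\cO(s^{-1/2}).
\]
Let $\varepsilon=Ms^{-1/2}+\tau$, so that $\varepsilon\le2$. By \eqref{Phi},
$\tau^{-1/2}\nabla\Phi=2y+\cO(\tau)$. Then \eqref{H} and \eqref{rough} give
\[
\tau^{-1/2}A(\tau)\nabla H=2y+\cO(\varepsilon),\qquad
\frac\tau V=1-\frac{bH}V=1+O_\ell\Big(\frac\theta{\ell\tau}\Big)
=1+\cO(\varepsilon).
\]
Multiplying these, we obtain $\Gamma q=-|y|^2+\cO(\varepsilon)$. Since
$\int|y|^2\Delta\rho\,dy=2n$,
\[
|\mu_{\Gamma q}(\tau)+1|_s\le C\varepsilon\le CM(s^{-1/2}+\tau),
\]
which is \eqref{K2} if $M\ge C$.

None of the constants depends on $M$ or $L$. We fix $M$ so large that $\K$ is
nonempty and Steps 3 and 4 apply, and then $L\ge M^4$ as large as Steps 1 and 2
require. \qed

\appendix
\section{Linear regularity and the Cauchy problem}

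The first lemma is classical: it consists of the estimates for the heat
potential and interior Schauder regularity, see \cite[Chapter IV]{LSU}. Since
$\tau$ runs backward, $\tau=0$ is the final time, and interior regularity holds
up to it.

\begin{lemma}\label{reg}
Let $F$ be bounded and continuous on $Q$, and let
$I(\cdot,\tau)=\int_\tau^1e^{(\sigma-\tau)\Delta}F(\cdot,\sigma)\,d\sigma$.
\begin{itemize}
\item[(i)] $I$ and $\nabla I$ are bounded and H\"older continuous of exponent
$1/4$ on $\overline Q$, with norms at most $C\|F\|_{L^\infty}$.
\item[(ii)] If $F$ extends to a locally H\"older continuous function on $Q^*$,
then $\partial_\tau I$ and $\nabla^2I$ are continuous on $Q^*\cap\{\tau<1\}$,
and $-\partial_\tau I=\Delta I+F$ there.
\end{itemize}
\end{lemma}

\begin{lemma}\label{unique}
Let $u$ and $\tilde u$ solve \eqref{eq} on $[0,T)$ with the same data. If
$\inf\Re u>0$, then $u=\tilde u$.
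\end{lemma}

\begin{proof}
Let $c=\inf\Re u$ and $T'<T$. On $\R^n\times[0,T']$ we have
$|u^p-\tilde u^p|\le K|u-\tilde u|$ for some constant $K$. Where
$|u-\tilde u|\le c/2$, this is the mean value inequality in the half-plane
$\{\Re\zeta\ge c/2\}$. Elsewhere it holds because both solutions are bounded.
Duhamel's formula and Gronwall's lemma give $u=\tilde u$ on $[0,T']$.
\end{proof}

\end{document}
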